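\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.8]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ju}{J_{\uparrow}}
\newcommand{\Jd}{J_{\downarrow}}
\newcommand{\lu}{\ell_{\uparrow}}
\newcommand{\ld}{\ell_{\downarrow}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\par\smallskip\emph{\underline{#1}}\,:}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{result*}{Main result}

\begin{document}
\title{Existence and stability of Gunn oscillations\\ in a drift-diffusion model with voltage constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Kroemer's model for a semiconductor with N-shaped velocity law, two metal contacts, and constant applied voltage. For long samples we prove the existence and the orbital exponential stability of large time-periodic solutions, in which field fronts are emitted at the cathode and absorbed at the anode. For an open set of contact parameters this holds for every bias between two thresholds, and in particular in the entire range of negative differential mobility. We also justify the front-tracking model with hysteretic contact that has so far been derived by matched asymptotics.
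\end{abstract}

\noindent
\begin{tabular}{@{}ll}
Keywords: & \emph{Gunn effect}, \emph{stability of periodic solutions}, \emph{bistable fronts}, \emph{non-local constraint}\\[2pt]
MSC (2020): & 35B10, 35B25, 35B35, 35C07, 35Q81
\end{tabular}

{\scriptsize\tableofcontents}

\section{Introduction}

A semiconductor whose electrons slow down in increasing fields can respond to a constant voltage with a periodic current. This effect was discovered in \cite{Gun63} and is the basis of a standard microwave source. According to the accepted explanation, a domain of high field is created at the cathode, crosses the sample, and disappears at the anode, whereupon the voltage constraint enforces the creation of the next domain. The classical model is the drift-diffusion equation from \cite{Kro66}. Its traveling waves were studied in \cite{But65,KP67}, and \cite{MRS90} gives a mathematical introduction.

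In this paper we prove that the model does produce such oscillations. The complete cycle has been described by simulations and formal expansions, but to the best of our knowledge neither the existence nor the stability of the periodic solution has been established. The solution is far from any equilibrium, its fronts are constantly created and destroyed, and the constraint rules out a comparison principle for the full problem.

\subsection{Drift-diffusion model}

The electric field $E$ in a sample of length $L$ and the total current $J$ satisfy
\begin{align}\label{PDE}
E_t+v(E)\,(1+E_x)-\delta\,E_{xx}=J(t)\,,\qquad \frac1L\int_0^L E(x,t)\dd x=\phi\,,
\end{align}
where $n=1+E_x$ is the electron density and the constant $\phi$ is the bias. We impose the conditions for ideal metal-semiconductor contacts from \cite{GRCB97}, namely
\begin{align}\label{BC}
E_t=J-i_0+\frac{E_x}{\alpha_0}\quad\text{at the cathode } x=0\,,\qquad
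E_t=J+i_L-\frac{E_x}{\alpha_L}\quad\text{at the anode } x=L\,.
\end{align}
Our standing assumptions are as follows.
\begin{enumerate}
\item The velocity $v\in C^\infty(\R)$ satisfies $v'<0$ on $(E_M,E_m)$, $v'>0$ outside $[E_M,E_m]$, and $v(\pm\infty)=\pm\infty$. The values $v_m=v(E_m)<v_M=v(E_M)$ are positive. For $v_m<J<v_M$ we denote the roots of $v=J$ by $E_1(J)<E_2(J)<E_3(J)$, and $J_*$ is the current with $\int_{E_1}^{E_3}(v-J_*)\dd E=0$.
\item The constants $\alpha_0$, $\alpha_L$, $i_L$ are positive, $v_m<i_0<v_M$, and $J_*<i_0+1/\alpha_0$. We set
\begin{align*}
j_m=\frac{(1+\alpha_0 i_0)\,v_m}{1+\alpha_0 v_m}<i_0<j_M=\frac{(1+\alpha_0 i_0)\,v_M}{1+\alpha_0 v_M}
\end{align*}
and fix an open interval $I$ which contains $j_m$, $j_M$, $J_*$ and whose closure lies strictly between $v_m$ and $\min\{v_M,\,i_0+1/\alpha_0\}$.
\item The diffusivity $\delta>0$ is so small that
\begin{align}\label{Small}
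4\,\delta\,|v(E)-J|<v(E)\,\Big|\int_{E_2}^{E}v\,\Big|\qquad\text{and}\qquad
\delta\,v_M<v_m\,\Big|\int_{E_2}^{E_\sigma}v\,\Big|
\end{align}
hold for all $J\in I$, $E\in[E_1,E_3]\setminus\{E_2\}$, and $\sigma\in\{1,3\}$.
\end{enumerate}
The first assumption covers Kroemer's curve $v(E)=E\,(1+BE^4)/(1+E^4)$ with small $B>0$, continued monotonically to negative fields. The condition $v_m<i_0<v_M$ defines the regime in which \cite{BCGR97} predicts oscillations by dipole domains. The inequalities \eqref{Small} hold for all small $\delta$ and do not involve $L$. In what follows, all parameters except $L$ are fixed.

With a primitive $V$ of $v$, the constraint in \eqref{PDE} is propagated if and only if
\begin{align}\label{Current}
J=\frac1L\int_0^L v(E)\dd x+\frac1L\,\big[V(E)-\delta\,E_x\big]_{x=0}^{x=L}\,.
\end{align}
The sample is thus a bistable medium, with low phase $E_1(J)$ and high phase $E_3(J)$, whose points are coupled by the mean-field $J$.

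The initial value problem for Kroemer's model is treated in \cite{Lia94}, and \cite{Szm89,CS08} study solitary waves on the whole line. The paper \cite{BHV94} analyzes the linear instability of the steady state and proves the linear stability of the solitary wave for an idealized velocity law without diffusion. An asymptotic bifurcation analysis near the onset of the oscillations can be found in \cite{BH95}. The fully developed oscillation in long samples was described by matched asymptotics in \cite{HB92}, see also \cite{BKK05}. Closest to our work are \cite{GRCB97,BCGR97}, which concern precisely \eqref{PDE}+\eqref{BC}. They find formally that no stable steady state exists for $E_1(j_M)<\phi<E_3(j_m)$, derive the limit model and the four-stage cycle that we recall next, and confirm them numerically.

\subsection{\texorpdfstring{Emission and propagation of fronts for $L\to\infty$}{Emission and propagation of fronts in long samples}}\label{sect:Limit}

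In the variables $X=x/L$ and $T=t/L$, a state of the limit model consists of the phase $\sigma\in\{1,3\}$ at the cathode and of fronts $X_1<\dots<X_m$ in $[0,1]$ at which the phase alternates. The total length $\ell$ of the high phase determines the current $\cJ=\cJ(\ell)$ by
\begin{align}\label{State}
(1-\ell)\,E_1(\cJ)+\ell\,E_3(\cJ)=\phi\,,
\end{align}
so $\cJ$ is strictly decreasing in $\ell$. The fronts obey
\begin{align}\label{Flow}
\dot X_i=c_+(\cJ)\quad\text{if the field increases across $X_i$}\,,\qquad \dot X_i=c_-(\cJ)\quad\text{if it decreases}\,.
\end{align}
The speeds are provided by Lemma \ref{Lem:Fronts}. Both are positive, $c_+$ is decreasing, $c_-$ is increasing, and they agree at $J_*$. In particular, $\ell$ solves a scalar ODE with non-increasing right hand side, so solutions are unique forward in time. The motion is interrupted by three kinds of \emph{events}, where the thresholds $\Jd<i_0<\Ju$ are defined in Lemma \ref{Lem:Layers}.
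\begin{enumerate}
\item \emph{Exit}: A front reaches $X=1$ and is removed.
\item \emph{Collision}: Two fronts meet and are removed.
\item \emph{Emission}: The current rises to $\Ju$ while $\sigma=1$, or falls to $\Jd$ while $\sigma=3$. Then $\sigma$ switches and a new front starts at $X=0$.
\end{enumerate}
The time intervals between events are called \emph{stages}. Inside a stage we require $\cJ<\Ju$ if $\sigma=1$ and $\cJ>\Jd$ if $\sigma=3$.

We call a trajectory \emph{regular} if $\cJ\in I$ and $m\geq1$ hold throughout and if the events are isolated, occur one at a time, and are transversal. The latter means that the closing distance, or the distance of $\cJ$ from the threshold, vanishes with non-zero slope. A \emph{cycle} is a periodic regular trajectory that has at least one stage with $m=1$. The basic example is
\begin{align}\label{Cycle}
\begin{array}{ccccl}
\text{\emph{stage}}&\text{\emph{phases from left to right}}&\dot\ell&&\text{\emph{final event}}\\\hline
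1&\text{high, low}&c_-&&\text{emission at }\Jd\\
2&\text{low, high, low}&c_--c_+&&\text{exit}\\
3&\text{low, high}&-c_+&&\text{emission at }\Ju\\
4&\text{high, low, high}&c_--c_+&&\text{exit}
\end{array}
\end{align}

\subsection{Main result and its scope}

Our findings, stated precisely in Theorem \ref{Thm:Main} and Corollary \ref{Cor:Gunn}, can be summarized in the following way.

\begin{result*}
Each cycle of the limit model gives rise, for all sufficiently large $L$, to an orbitally exponentially stable periodic solution of \eqref{PDE}$+$\eqref{BC}, whose rescaled period and current converge to those of the cycle. If $\Jd<J_*<\Ju$, such a solution exists for every bias with
\begin{align}\label{Bias}
E_1(\Ju)<\phi<E_3(\Jd)\,,
\end{align}
and the extreme values of its current converge to $\Jd$ and $\Ju$. For all other admissible contacts it exists on a non-empty open subinterval of \eqref{Bias}.
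\end{result*}

The interval \eqref{Bias} contains $[E_M,E_m]$ as well as the whole range predicted in \cite{GRCB97}. It is maximal for this mechanism, since by \eqref{State} no cycle exists outside of it. The condition $\Jd<J_*<\Ju$ holds for instance if $i_0=J_*$, and also if $j_m<J_*<j_M$ and $\delta$ is small.

Our stability result is local and we have no explicit bound for the required length. We also do not treat saturating velocity laws or contacts with a single-valued current-field characteristic.

The proof separates the mean-field from the local dynamics. An $L^2$ estimate shows that $J$ is almost constant on bounded time intervals, and for constant $J$ we do have a comparison principle. Sections \ref{sect:Profiles} and \ref{sect:Frozen} therefore describe fronts, contact layers, and the three events at constant current. Theorem \ref{Thm:Limit} assembles these pieces and justifies the limit model. We then show that the linearized flow contracts two-dimensional areas at a fixed rate while there is only one front, and expands them by at most $e^{o(L)}$ during the rest of the cycle. This makes the return map a strong contraction.

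\section{Periodic solutions and their stability}

\subsection{Parabolic estimates}

We write $|\cdot|_\infty$ for the supremum norm and $\|E\|=\max\{|E|_\infty,|E_x|_\infty\}$. The \emph{full problem} \eqref{PDE}+\eqref{BC} is posed for $C^1$ functions with mean $\phi$. In a \emph{frozen problem} we drop the constraint, prescribe a constant $J\in I$, and work on $\R$, on $\R_+$ with the cathode condition, or on $\R_-$ with the anode condition. Its solutions are understood to be bounded in $\|\cdot\|$, and they are called \emph{ancient} if they are defined and bounded for all $t\le0$. The linearization along a solution $E$ reads
\begin{align}\label{Lin}
z_t=\cL z+g(t)\,,\qquad \cL z=\delta\,z_{xx}-v(E)\,z_x-v'(E)\,(1+E_x)\,z\,,
\end{align}
with $z_t=g+z_x/\alpha_0$ at the cathode and $z_t=g-z_x/\alpha_L$ at the anode. For the full problem, $z$ has mean zero and
\begin{align}\label{LinCurrent}
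g=\frac1L\int_0^Lv'(E)\,z\dd x+\frac1L\,\big[v(E)\,z-\delta\,z_x\big]_{x=0}^{x=L}\,.
\end{align}
The following facts are standard, but we need their uniformity in $L$.

\begin{lemma}\label{Lem:Parabolic}
The full problem with $L\geq1$, and each frozen problem with bounded Lipschitz data, has a unique solution. It is smooth for $t>0$ and exists as long as $|E|_\infty$ stays bounded. For the full problem it is continuously differentiable with respect to the data. If $\|E(0)\|\le M$ and $|E|\le M$ on $[0,t_1]$, the following holds on $[0,t_1]$ for any $\theta>0$, with constants independent of $L$ and $t_1$.
\begin{enumerate}
\item[(a)] $\|E(t)\|\le C$, and each derivative of $E$ is bounded for $t\geq\theta$.
\item[(b)] Solutions to \eqref{Lin}$+$\eqref{LinCurrent} satisfy $\|z(t+s)\|\le C\|z(t)\|$ for $0\le s\le1$. For $\theta\le s\le 1$ such a bound holds for each derivative of $z$, and $\|z(t+1)\|\le\frac12\|z(t)\|+C\,|z(t+1)|_\infty$.
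\end{enumerate}
\end{lemma}

\begin{proof}
The density solves $n_t+j_x=0$ with flux $j=v(E)\,n-\delta\,n_x$, and \eqref{BC} amounts to the Robin conditions $j=i_0-(n-1)/\alpha_0$ and $j=(n-1)/\alpha_L-i_L$. The field is recovered from $E_x=n-1$ and the averages of $E_t=J-j$ over unit intervals. The functional \eqref{Current} is smooth with respect to $\|\cdot\|$, uniformly in $L$.

Duhamel's formula with the Neumann heat kernel yields a Volterra equation for $n$. For $t\le1$, its kernels have norm $O(t^{-1/2})$ as maps into $L^\infty$ and $O(t^{-3/4})$ as maps into $C^{1/2}$, again uniformly in $L$. The contraction principle and local Schauder estimates give local well-posedness, smooth dependence, and the smoothing estimates for $E$ and $z$.

For $|E|\le M$, the equation for $n$ is linear with bounded coefficients, so the $C^{1/2}$ norm of $n(t+1)$ is at most $C(1+|n(t)|_\infty)$. The interpolation inequality $|E_x|_\infty\le\varepsilon\,[E_x]_{C^{1/2}}+C_\varepsilon|E|_\infty$ now implies $\|E(t+1)\|\le\frac12\|E(t)\|+C$ and hence (a). The last claim in (b) follows in the same way.
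\end{proof}

For given $J$, the usual weak and strong comparison principles hold, because both conditions in \eqref{BC} prescribe the sum of $E_t$ and a positive multiple of the outer normal derivative. In particular, a bounded solution of a frozen problem that starts from a time-independent subsolution increases and converges locally uniformly to a stationary solution.

\subsection{Traveling fronts and contact layers}\label{sect:Profiles}

We fix a level $E_\circ\in(E_M,E_m)$. The existence part of the next lemma is a classical shooting argument, see \cite{MMM04} for general convection terms, and the first integral in its proof goes back to \cite{But65}.

\begin{lemma}\label{Lem:Fronts}
For $J\in I$, the frozen problem on $\R$ has a unique increasing front $\Phi_+(x-c_+t)$ and a unique decreasing front $\Phi_-(x-c_-t)$ between $E_1$ and $E_3$ with $\Phi_\pm(0)=E_\circ$. They depend continuously on $J$ and satisfy $\Phi_\pm'\neq0$. Both speeds are positive, $c_+$ is strictly decreasing, $c_-$ is strictly increasing, and $c_\pm(J_*)=J_*$.
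\end{lemma}

\begin{proof}
Regarding $Q=|\Phi_\pm'|$ as a function of $E$, we seek a positive solution to
\begin{align}\label{Shoot}
\delta\,Q'=\pm(v-c)+\frac{v-J}{Q}\,,\qquad Q(E_1)=Q(E_3)=0\,.
\end{align}
The separatrix of the saddle $E_1$ is positive on $(E_1,E_2)$. Its value at $E_2$ is continuous and non-increasing in $\pm c$ and diverges as $\pm c\to-\infty$. The separatrix of $E_3$ is positive on $(E_2,E_3)$, and its value at $E_2$ is continuous, non-decreasing, and diverges as $\pm c\to+\infty$. For $c=J$ the profile equation has the first integral
\begin{align*}
\delta\,\big(\Phi'-\ln(1+\Phi')\big)-\int^{\Phi}(v-J)\dd E\,,
\end{align*}
so both values are positive at $c=J$. Hence they are equal and positive for some $c$, and for $J=J_*$ we can take $c=J_*$. The right hand side of \eqref{Shoot} is strictly decreasing in $J$ and in $\pm c$. By ODE comparison, $\pm c_\pm$ is therefore unique and strictly decreasing in $J$, and continuity follows from uniqueness.

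Now suppose $c\le0$. For the upper sign we have $\delta Q'\geq v$ on $(E_1,E_2)$, so \eqref{Small} gives $Q(E_2)>v_M/v_m$. Then $\delta QQ'\geq(1+Q)\,v-J>0$ prevents $Q$ from returning to zero. For the lower sign we have $\delta Q'\le-v$ on $(E_2,E_3)$ and thus $Q(E_2)>1$. Since $\delta QQ'\le(1-Q)\,v-J<0$ whenever $Q\geq1$, we get $Q>1$ on $(E_1,E_2)$. Both conclusions contradict \eqref{Shoot}.
\end{proof}

\begin{lemma}\label{Lem:Layers}
There are thresholds $j_m<\Jd<i_0<\Ju<j_M$ such that the following holds for $J\in I$.
\begin{enumerate}
\item[(a)] The frozen problem on $\R_+$ has stationary solutions $K_1$ for $J\le\Ju$ and $K_3$ for $J\geq\Jd$, which depend continuously on $J$ and satisfy $K_\sigma(+\infty)=E_\sigma$. We call $K_1$ at $\Ju$ and $K_3$ at $\Jd$ \emph{critical}.
\item[(b)] For $J\geq\Ju$ we have $K_3>E_3$, and the only other stationary solution on $\R_+$ is the critical $K_1$ at $J=\Ju$. The latter extends to a stationary solution $S:\R\to(E_1,E_2)$ with $S'(0)\le S'<0$. Symmetrically, for $J\le\Jd$ we have $K_1<E_1$, and the only other stationary solution is the critical $K_3$, which extends to $S:\R\to(E_2,E_3)$ with $0<S'\le S'(0)$.
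\item[(c)] For $\sigma\in\{1,3\}$, the frozen problem on $\R_-$ has exactly one stationary solution $A_\sigma$ with $A_\sigma(-\infty)=E_\sigma$. It is increasing and depends continuously on $J$.
\item[(d)] For each non-critical layer $K_\sigma$ or $A_\sigma$ there are $\nu>0$ and a function $\psi$, bounded in $C^2$, such that $\inf\psi>0$, $\cL\psi\le-2\nu\psi$, and $\psi'(0)/\alpha_0\le-2\nu\psi(0)$ or $-\psi'(0)/\alpha_L\le-2\nu\psi(0)$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Stationary solutions are half orbits of
\begin{align}\label{Plane}
E'=q\,,\qquad \delta\,q'=(1+q)\,v(E)-J
\end{align}
with $q(0)=\alpha_0(i_0-J)>-1$ at the cathode or $q(0)=\alpha_L(i_L+J)>0$ at the anode. The equilibria $E_1$, $E_3$ are saddles, $E_2$ is a source, and the line $q=-1$ is crossed only downwards. Inspecting the extrema of $E$ we see that each compact invariant set lies in the strip $E_1\le E\le E_3$. There the divergence $v/\delta$ is positive, which excludes closed orbits and loops of connecting orbits. By the Poincar\'e--Bendixson theorem, every non-constant bounded forward orbit thus lies on the stable manifold of a saddle, and $q>-1$ holds on these manifolds.

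\step{Stable manifolds} Each saddle has an inner branch, which points towards $E_2$, and an outer one. On an inner branch, $q$ cannot vanish before $E_2$ is reached. The branch also cannot meet the curve $q=\frac1{2\delta}\int_{E_2}^Ev$, because \eqref{Small} gives $\delta\,\mathrm{d}q/\mathrm{d}E=v+(v-J)/q>v/2$ on that curve. It is therefore a monotone connection from $E_2$ to the saddle.

With $\rho(x)=\exp(-\delta^{-1}\int_0^x v(E))$ we have
\begin{align*}
\delta\,\big(\rho\,|q|'\big)'=\rho\,(1+q)\,v'(E)\,|q|\,,\qquad \rho\,|q|'\to0\quad\text{as } x\to+\infty\,.
\end{align*}
Consequently, $|q|'<0$ holds on the outer branches. These are unbounded in $E$, and \eqref{Plane} together with $v(\pm\infty)=\pm\infty$ shows that $q$ covers $(0,\infty)$ on the outer branch of $E_1$ and $(-1,0)$ on that of $E_3$.

On the inner branch of $E_\sigma$ the factor $v'$ changes sign once. Hence $|q|$ has exactly one critical point, which is a maximum of height $D_\sigma(J)$ and lies in $E_M<E<E_m$. Since $(1+q)\,v=J$ at this point, we obtain
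\begin{align}\label{Depth}
0<D_1(J)<1-J/v_M\,,\qquad 0<D_3(J)<J/v_m-1\,.
\end{align}
Both functions are continuous. Comparison in \eqref{Shoot} with $c=0$ shows that $D_1$ is decreasing and $D_3$ is increasing.

\step{Cathode layers} By \eqref{Depth}, the equations
\begin{align}\label{Thresholds}
D_1(\Ju)=\alpha_0\,(\Ju-i_0)\,,\qquad D_3(\Jd)=\alpha_0\,(i_0-\Jd)
\end{align}
have unique solutions $\Ju\in(i_0,j_M)$ and $\Jd\in(j_m,i_0)$. We let $K_\sigma$ start at the last point with $q=\alpha_0(i_0-J)$ on the appropriate stable branch of $E_\sigma$, and set $K_\sigma\equiv E_\sigma$ for $J=i_0$. Parts (a) and (b) follow from our description of the four branches.

\step{Unstable manifolds} We use the estimates from the last paragraph of the proof of Lemma~\ref{Lem:Fronts} with $c=0$. On the unstable branches with $q>0$ they give $q'>0$, and both $E$ and $q$ tend to $+\infty$. This proves (c). On the branches with $q<0$, the slope $q$ decreases as long as $q>-1$ and cannot return from $q\le-1$, so $E$ decreases to $-\infty$.

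\step{Strict supersolutions} Let $P$ be a non-critical layer and $\varphi=|P'|$. If $P$ is constant, let $\varphi$ instead be the decaying exponential with $\cL\varphi=0$. In all cases $\varphi>0$, $\cL\varphi=0$, the quotient $\varphi'/\varphi$ is bounded, and the outer normal derivative of $\varphi$ at $x=0$ is positive. For $h=1-\theta e^{-\lambda|x|}$ with large $\lambda$ we have
\begin{align*}
\cL(\varphi h)=\varphi\,\big(\delta\,h''+(2\,\delta\,\varphi'/\varphi-v)\,h'\big)<0\,,
\end{align*}
and the normal derivative keeps its sign if $\theta>0$ is small. Since $\cL1$ converges to $-v'(E_\sigma)<0$ at infinity, $\psi=\varphi h+\theta'$ satisfies (d) for small $\theta'>0$ and $\nu>0$.
\end{proof}

\paragraph{Remarks}
\begin{enumerate}
\item All profiles approach saddles. They therefore converge exponentially, locally uniformly in $J$.
\item We have $\Ju\to j_M$ and $\Jd\to j_m$ as $\delta\to0$, which are the thresholds used in \cite{BCGR97}. Indeed, on an inner branch \eqref{Plane} gives $\int|(1+q)\,v-J|\dd E=\delta D_\sigma^2\to0$, so the upper bounds in \eqref{Depth} are attained in the limit.
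\end{enumerate}

\subsection{Dynamics at constant current}\label{sect:Frozen}

By a \emph{profile} we mean a constant $E_1$ or $E_3$, a traveling front, or a non-critical layer. The next proof uses the barriers of \cite{FM77} and the squeezing technique of \cite{Che97}. For equations without convection, the rigidity of trapped solutions can be found in \cite{BH07}.

\begin{lemma}\label{Lem:Rigid}
For each profile there is $\kappa_0>0$, locally uniform in $J$, with the following properties.
\begin{enumerate}
\item[(a)] An ancient solution that stays within distance $\kappa_0$ of a constant or a layer coincides with it. If it is at each time within distance $\kappa_0$ of some translate of $\Phi_\pm$, it is a translate of the traveling front.
\item[(b)] Let $\nu>0$ be small and let $z$ be a solution to \eqref{Lin} along the profile, bounded on bounded time intervals, with $|z(0)|_\infty\le1$ and given forcing $|g(t)|\le e^{-\nu t}$. For constants and layers we have $|z(t)|_\infty\le Ce^{-\nu t}$. For fronts we have $|z(t)|_\infty\le C$, and the distance of $z(t)$ from $\R\,\Phi_\pm'(\cdot-c_\pm t)$ in $|\cdot|_\infty$ tends to zero as $t\to\infty$, uniformly in $z$ and $g$.
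\end{enumerate}
\end{lemma}

\begin{proof}
\step{Constants and layers} Take $\psi$ from Lemma \ref{Lem:Layers}, or $\psi=1$ on $\R$. For small $\kappa$, adding $\pm\kappa e^{-\nu t}\psi$ to the profile gives a super- and a subsolution, and the same $\psi$ works for nearby currents. Sending the initial time to $-\infty$ proves (a). Part (b) follows by comparison with $\pm Ce^{-\nu t}\psi$.

\step{Barriers for fronts} We consider $\Phi=\Phi_+$ and write $y=x-c_+t$. For $\Phi_-$ the shifts have the opposite sign. In both tails of the front we have $(1+\Phi')\,v'(\Phi+s)\geq2\nu$ for $|s|\le\kappa_0$, provided that $\kappa_0$ and $\nu$ are small. Elsewhere $\Phi'$ is bounded below. Hence there is $\Gamma=\Gamma(\nu)$ with
\begin{align}\label{Key}
\Gamma\,\nu\,\Phi'-\nu+(1+\Phi')\,v'(\Phi+s)\geq\nu\qquad\text{on } \R\quad\text{for } |s|\le\kappa_0\,.
\end{align}
By direct substitution, the functions
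\begin{align}\label{Barrier}
\Phi\big(y+h\pm\Gamma\kappa\,(1-e^{-\nu t})\big)\pm\kappa\,e^{-\nu t}\,,\qquad h\in\R\,,\quad 0\le\kappa\le\kappa_0\,,
\end{align}
are therefore super- and subsolutions.

\step{Rigidity of fronts} Let $U$ be as in (a). We apply \eqref{Barrier} from an initial time $t_0\to-\infty$. The shifts stay bounded since $U(0)$ is close to a front, so $\Phi(y+h_-)\le U\le\Phi(y+h_+)$ holds for all $t\le0$. Choose $h_\pm$ optimal and suppose $h_-<h_+$.

Along some sequence $t_k\to-\infty$, the time shifts of $U$ converge locally in the comoving frame. At time $-1$ the limit differs from one of the two bounds, say the lower one. At time $0$ it thus lies strictly above it. Choose a compact interval outside of which $\Phi'(y+h_-+h)\le1/(2\Gamma)$ for all $h\in[0,1]$. Using the convergence inside this interval and the mean value theorem outside, we find a small $h>0$ with
\begin{align}\label{Squeeze}
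U(t_k)\geq\Phi(y+h_-+h)-\frac{h}{2\Gamma}\qquad\text{on } \R\quad\text{for all large } k\,.
\end{align}
Then \eqref{Barrier} and $k\to\infty$ yield $U\geq\Phi(y+h_-+h/2)$, which contradicts the choice of $h_-$.

\step{Linearization along fronts} By \eqref{Key}, the function $w=\Gamma\,(1-e^{-\nu t})\,\Phi'+e^{-\nu t}$ satisfies $w_t-\cL w\geq\nu e^{-\nu t}$, so $|z|\le Cw$. Any limit of such solutions along times $t_k\to\infty$ solves the homogeneous equation for all times and lies between two multiples of $\Phi'$. The previous step applies with $h\Phi'$ in place of $\Phi(\cdot+h)$ and with the barriers $h\Phi'\pm\kappa w$. The limit is thus a multiple of $\Phi'$, and the bound $|z|\le Cw$ controls the tails.
\end{proof}

We next show that each event of the limit model is completed by the frozen dynamics.

\begin{lemma}\label{Lem:Events}
There is $\eta_0>0$, locally uniform in $J\in I$, such that the following holds for solutions $U$ of the frozen problems. All limits refer to $t\to\infty$ and the norm $\|\cdot\|$.
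\begin{enumerate}
\item[] \emph{\underline{exit}\,:} If $U$ lives on $\R_-$ and $\limsup_{x\to-\infty}|U(x,0)-E_\sigma|\le\eta_0$, then $U\to A_\sigma$.
\item[] \emph{\underline{collision}\,:} If $U$ lives on $\R$, $c_->c_+$, $U(0)\geq E_1-\eta_0$, and $U(x,0)\geq E_3-\eta_0$ for large $|x|$, then $U\to E_3$.
\item[] \emph{\underline{emission}\,:} Let $J\geq\Ju$, let $S$ be the critical layer at $\Ju$, and let $U$ be an ancient solution on $\R_+$ with $|U-S|\le\eta_0$ for $t\le0$. Then $J=\Ju$. If moreover $U(0)\neq S$, there is a bounded function $h$ with
\begin{align*}
U-\big(K_3+\Phi_-(\,\cdot-c_-t-h(t))-E_3\big)\to0\,.
\end{align*}
\end{enumerate}
The analogous statements with the two phases interchanged hold for $c_+>c_-$ and for $J\le\Jd$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lem:Parabolic} and interpolation it suffices to prove uniform convergence. The interchanged statements follow by reversing all inequalities.

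\step{Exit} Choose $J\pm\theta\in I$ and $\eta_0<|E_\sigma(J\pm\theta)-E_\sigma(J)|$. Let $B_+$ be the increasing unstable branch of $E_\sigma(J+\theta)$ in \eqref{Plane} and $B_-$ the decreasing one of $E_\sigma(J-\theta)$. They tend to $\pm\infty$, and we assign these values beyond their intervals of existence. For large $M$ and $R$, the functions
\begin{align*}
\max\{A_\sigma-M,\,B_-(\cdot+R)\}\qquad\text{and}\qquad\min\{A_\sigma+M,\,B_+(\cdot+R)\}
\end{align*}
are a subsolution and a supersolution that enclose $U(0)$. Their evolutions converge monotonically to stationary solutions.

Near $x=-\infty$, all these functions take values in a compact interval around $E_\sigma$ on which $v'>0$. By ODE comparison, $E_\sigma$ is the only ancient solution on $\R$ with values in this interval. Hence both stationary solutions tend to $E_\sigma$ and equal $A_\sigma$. For the same reason, $U(x_k,t_k)\to E_\sigma$ whenever $x_k\to-\infty$ and $t_k\to\infty$.

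\step{Collision} For $2\eta_0\le\kappa_0$, the solution lies above two subsolutions of the form \eqref{Barrier}, one built from $\Phi_-$ and one from $\Phi_+$. The first tends to $E_3$ uniformly on $2x\le(c_-+c_+)\,t$, and the second does so on the complement. Comparison with $\dot u=J-v(u)$ provides the upper bound.

\step{Emission, lower bound} The constant $E_1(\Ju)-\eta_0$ is a subsolution because $J>i_0$. Its evolution increases to a stationary solution, which lies below $U$ since $U$ is ancient. For small $\eta_0$ we have $U(0)<E_3<K_3$. Lemma \ref{Lem:Layers}(b) therefore implies $J=\Ju$ and $S\le U\le K_3$ for all times.

\step{Emission, switching of the contact} If $U(0)\neq S$, the strong maximum principle and Hopf's lemma give $U(1)>S$ on $[0,\infty)$. The minimality of $S'(0)$ means that
\begin{align*}
\Ju-i_0+S'(s)/\alpha_0\geq0\qquad\text{for all } s\in\R\,,
\end{align*}
so every translate of $S$ is a subsolution. For large $\Gamma$, small $h>0$, and $\kappa=h/(2\Gamma)$, the function
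\begin{align*}
S\big(x-h+\Gamma\kappa\,(1-e^{-\nu t})\big)-\kappa\,e^{-\nu t}
\end{align*}
is a subsolution as well. In the interior this follows as in \eqref{Key}, and at $x=0$ the time derivative is non-positive once $\Gamma|S'|\geq1$ on $[-1,0]$.

As in \eqref{Squeeze} we have $U(1)\geq S(\cdot-h)-\kappa$ for small $h$. Every limit of time shifts $U(t_k+\cdot)$ with $t_k\to\infty$ thus lies above $S(\cdot-h/2)$ for all times. It then also lies above the stationary solution to which this subsolution evolves, and the latter can only be $K_3$. We conclude that $U\to K_3$ locally uniformly.

\step{Emission, formation of the front} There is now a time $t_0$ with $U(0,t)>E_3$ for $t\geq t_0$. A subsolution \eqref{Barrier} for $\Phi_-$ that is shifted far to the left lies below $E_1\le U(t_0)$ on $\R_+$ and never exceeds $E_3$. It therefore stays below $U$.

For the upper bound we use \eqref{Barrier} with $\kappa=3\eta_0\le\kappa_0$ in the region $x\geq R+c_-t/2$, $t\geq0$. For large $R$ it dominates $U$ at $t=0$. Since the profiles converge exponentially, we can choose $\nu$ small and then $R$ and the shift large such that, on the lateral boundary, $U\le K_3\le E_3+\frac12\kappa e^{-\nu t}$ while the supersolution is at least $E_3+\frac12\kappa e^{-\nu t}$.

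In this region $U$ is thus asymptotically trapped between two translates of the front. By the rigidity step in the proof of Lemma \ref{Lem:Rigid}, all its limits in the comoving frame are translates of $\Phi_-$. In the remaining region we have $E_3-o(1)\le U\le K_3$, so the convergence to $K_3$ is uniform there.
\end{proof}

\subsection{Convergence to the limit model}

We return to the full problem. The mean-field is controlled by the observation that it drops out when the equation is tested with a function of mean zero.

\begin{lemma}\label{Lem:Mean}
Let $\bar E$ be a step function with mean $\phi$, at most $m$ jumps, and values $E_1(J_0)$, $E_3(J_0)$, where $J_0\in I$. For a solution with $\|E(t)\|\le M$ and a solution $z$ to \eqref{Lin}$+$\eqref{LinCurrent} set
\begin{align*}
N=\frac1L\int_0^L(E-\bar E)^2\dd x\,,\quad Z=\frac1L\int_0^Lz^2\dd x\,,\quad
\beta=\frac{1+\big|\{x:|E-\bar E|+|E_x|>\kappa_1\}\big|}{L}\,.
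\end{align*}
If $\kappa_1$ and $\nu$ are small, then we have, with $C=C(M,m)$,
\begin{align}
|J-J_0|&\le C\,\big(\sqrt N+1/L\big)\,,&\dot N&\le\min\big\{C\,(N+1/L),\;-2\nu N+C\beta\big\}\,,\label{MeanN}\\
|g|&\le C\,\big(\sqrt Z+\|z\|/L\big)\,,&\dot Z&\le-2\nu Z+C\beta\,\|z\|^2\,.\label{MeanZ}
\end{align}
\end{lemma}

\begin{proof}
The bounds for $J$ and $g$ follow from \eqref{Current} and \eqref{LinCurrent}. Since $E-\bar E$ has mean zero and $v(\bar E)=J_0$ is constant, we get
\begin{align*}
\tfrac12L\dot N=-\int_0^L(E-\bar E)\big(v(E)-v(\bar E)\big)\dd x-\delta\int_0^LE_x^2\dd x+O(1)\,.
\end{align*}
Here we integrated by parts between the jumps and used that $(E-\bar E)\,v(E)\,E_x$ is an exact derivative there. The first integrand is at least $-C(E-\bar E)^2$ everywhere and at least $\nu(E-\bar E)^2$ where $|E-\bar E|\le\kappa_1$. This gives \eqref{MeanN}. Similarly, \eqref{MeanZ} follows from
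\begin{align*}
\tfrac12L\dot Z=-\int_0^Lv'(E)\,\big(1+\tfrac12E_x\big)\,z^2\dd x-\delta\int_0^Lz_x^2\dd x+O(\|z\|^2)\,.
\end{align*}
\end{proof}

For a cathode phase $\sigma$ and positions $0<\xi_1<\dots<\xi_m<L$ we define the \emph{pattern}
\begin{align*}
P[\xi](x)=K_\sigma(x)+\sum_{i=1}^m\big(\Phi_i(x-\xi_i)-\Phi_i(-\infty)\big)+A_{\sigma'}(x-L)-E_{\sigma'}\,.
\end{align*}
Here the $\Phi_i$ alternate between $\Phi_+$ and $\Phi_-$, $\sigma'$ is the phase at the anode, and all terms are evaluated at the current $\cJ[\xi]$ that \eqref{State} assigns to $\xi/L$. If this current is beyond the threshold for $K_\sigma$, we keep $K_\sigma-E_\sigma$ at its critical value. The numbers $\xi_1$, $\xi_{i+1}-\xi_i$, and $L-\xi_m$ are called \emph{gaps}.

\begin{theorem}\label{Thm:Limit}
Let $X$ be a regular trajectory on $[0,T_1]$ with current $J_\infty(T)$ and without events at $0$ and $T_1$. Consider a sequence $L=L_k\to\infty$ and solutions $E^k$ of the full problem with $\|E^k(0)-P[LX(0)]\|\to0$. For large $k$, these solutions exist on $[0,LT_1]$ and are uniformly bounded in $\|\cdot\|$, and $J^k(LT)\to J_\infty(T)$ holds uniformly. Moreover, there are positions with $E^k(\xi^k_i(t),t)=E_\circ$ such that
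\begin{align}\label{Conv}
\big\|E^k(t)-P[\xi^k(t)]\big\|+\big|\xi^k(t)/L-X(t/L)\big|+\big|\dot\xi^k(t)-\dot X(t/L)\big|\to0\,,
\end{align}
uniformly for $t\geq1$ with $t/L$ in any compact set that contains no event.
\end{theorem}

\begin{proof}
It suffices to prove the claims along a subsequence of any given subsequence, so we extract subsequences without notice and often omit the index $k$. A \emph{local limit} at times $t_k$ is a limit of $E^k(x_k+\cdot,t_k+\cdot)$ on $\R$, $\R_+$, or $\R_-$, as provided by Lemma \ref{Lem:Parabolic}. Since $x_k$ is arbitrary, estimates for all local limits yield estimates that are uniform in $x$. We say that the solutions are \emph{prepared} at times $s_k$ if their distance to patterns with diverging gaps tends to zero.

\step{Continuation over bounded times} Suppose that $\|E^k(t_k)\|\le M$ and $N(t_k)\to0$ for step functions whose currents converge to $J_0$, and fix $\tau>0$. As long as $|J^k-J_0|\le1$, comparison with $\pm(M+C(t-t_k))$ and Lemma \ref{Lem:Parabolic} bound $\|E^k\|$ on $[t_k,t_k+\tau]$. Then \eqref{MeanN} gives $N\to0$ and $J^k\to J_0$. By continuity this holds on the entire interval, so all local limits solve frozen problems forward in time. In particular, the solutions are still prepared at time $1$.

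We proceed by induction over the stages. Let $[T_a,T_b]$ be a stage, and assume that the solutions are uniformly bounded up to times $s_k=LT_a+o(L)$ with $s_k\geq1$, at which they are prepared with $\xi/L\to X(T_a)$.

\step{Stopping time} We continue $X$ by \eqref{State}+\eqref{Flow} slightly beyond the stage and choose $\eta$, $\theta$ small and $R_0$ large. We follow the solutions $\xi_i(t)$ of $E(\xi_i,t)=E_\circ$ and set $d(t)=\|E(t)-P[\xi(t)]\|$. Let $t_k$ be the first time after $s_k$ at which
\begin{align*}
d=\eta\,,\quad\text{or some gap equals } R_0\,,\quad\text{or}\quad|\xi/L-X(t/L)|=\theta\,,\quad\text{or}\quad t=L\,(T_b+\theta)\,.
\end{align*}
Up to this time, $E$ is bounded and $|E_x(\xi_i)|$ is bounded below. The positions are hence well defined, and their speeds $\dot\xi_i=-E_t/E_x$ are bounded.

\step{Rigidity before the stopping time} Let $t_k'\in[s_k,t_k]$ be arbitrary and let $\bar E$ be the step function that belongs to $\xi(t'_k)$. For fixed $\tau$ we have $\beta=O(1/L)$ on $[\max\{s_k,t'_k-\tau\},t_k']$. If this interval starts at $s_k$, then $N(s_k)\to0$. In either case \eqref{MeanN} gives $\limsup N(t'_k)\le Ce^{-2\nu\tau}$, and since $\tau$ is arbitrary we get
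\begin{align}\label{Slaved}
N(t'_k)\to0\,,\qquad J(t'_k)-\cJ[\xi(t'_k)]\to0\,.
\end{align}
The current is thus asymptotically constant on bounded time intervals, and local limits at $t'_k$ solve frozen problems. They are ancient if $t'_k-s_k\to\infty$. Otherwise they start from an exact profile. Lemma \ref{Lem:Rigid}(a), or uniqueness for the initial value problem, now implies the following.
\begin{enumerate}
\item[$(*)$] If the patterns $P[\xi(t'_k)]$ converge near $x_k$ to a constant, a single front, or an anode layer, then $E^k(t'_k)$ has the same local limit. For a front we also have $\dot\xi_i(t'_k)-c_\pm(\cJ[\xi(t'_k)])\to0$. The first conclusion holds for a non-critical cathode layer too, provided that $\eta$ is less than its radius $\kappa_0$.
\end{enumerate}

\step{Interior of the stage} Let $T<T_b$ and consider times up to $\min\{t_k,LT\}$. For small $\theta$ the current stays away from the relevant threshold, so we can choose $\eta$ such that $(*)$ includes the cathode. All gaps are of order $L$, except for $\xi_1$ after an emission. This gap cannot drop to $\xi_1(s_k)/2$, because at the first such time $\dot\xi_1\le0$ would contradict $(*)$ and $c_\pm>0$.

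All gaps thus diverge, and $(*)$ gives $d\to0$ and $\dot\xi_i-c_\pm(\cJ[\xi])\to0$ uniformly. Forward uniqueness in the limit model yields $\xi/L-X\to0$. Therefore $t_k>LT$ for large $k$, and \eqref{Conv} holds on $[s_k,LT]$. This conclusion no longer involves $\eta$ and $\theta$, so we have $\liminf t_k/L\geq T_b$ for every fixed choice of these parameters.

\step{Stage ending with an exit or a collision} The cathode layer is non-critical on the closed stage, and we fix $\theta$ and $\eta\le\eta_0/2$ such that $(*)$ includes it. Near $T_b$ only the closing gap can be small. By $(*)$ and transversality there are $R>R_0$ and $\mu>0$ with the following property for large $k$: whenever $L(T_b-\theta)\le t\le t_k$ and the closing gap is at least $R$, we have $d\le\eta/2$ and this gap decreases at rate at least $\mu$. Indeed, otherwise we could find a sequence of times with diverging gaps that violates $(*)$.

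At time $LT$ the closing gap is at most $CL(T_b-T)$, where $T<T_b$ is arbitrary. It therefore reaches the value $R$ at a time $t_k^*=LT_b+o(L)$, and no stopping criterion is met before. The local limit at $t^*_k$ near the closing gap satisfies the hypothesis for an exit or a collision in Lemma \ref{Lem:Events}.

\step{Stage ending with an emission} We treat the threshold $\Ju$ and fix $\eta\le\eta_0/2$. Near $T_b$ all gaps are of order $L$, so $(*)$ applies everywhere except at the cathode and gives $\xi/L-X\to0$ up to $t_k$. Hence $\cJ[\xi(t_k)]\to J_0\geq\Ju$, and by transversality the inequality is strict if $\lim t_k/L>T_b$.

For small $\theta$, the local limit $U$ at the cathode and at $t_k$ is an ancient solution within distance $\eta_0$ of $S$. Lemma \ref{Lem:Events} yields $J_0=\Ju$ and thus $t_k/L\to T_b$. The only possible reason for stopping is then $d(t_k)=\eta$. By $(*)$ this deviation is attained at a bounded distance from the cathode, so $U(0)\neq S$. The emission statement in Lemma \ref{Lem:Events} therefore applies at $t^*_k=t_k$.

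\step{Start of the next stage} By \eqref{Slaved} and the first step we can continue beyond $t^*_k$ for any fixed time $\tau$. Away from the event, all local limits start from exact profiles and remain exact. The local limit at the event is bounded and converges as described in Lemma \ref{Lem:Events}. Consequently, the upper limit in $k$ of the distance between $E^k(t^*_k+\tau)$ and a pattern of the next stage tends to zero as $\tau\to\infty$. A newly created gap has size $c_\pm\tau+O(1)$.

We choose $\tau_k\to\infty$ sufficiently slowly. Then the solutions are uniformly bounded on $[t^*_k,t^*_k+\tau_k]$, their currents converge there to $J_\infty(T_b)$, and they are prepared at $t^*_k+\tau_k=LT_b+o(L)$ with the correct limiting positions. This completes the induction.
\end{proof}

\subsection{Linearized flow and contraction of areas}

We now fix a cycle with period $T_p$, place $T=0$ inside a stage with one front, and set $x_L=LX_1(0)$. Our Poincar\'e section is the closed convex set
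\begin{align*}
\cB_L(r)=\Big\{E\in C^1([0,L])\;:\;\frac1L\int_0^LE\dd x=\phi\,,\quad E(x_L)=E_\circ\,,\quad\|E-P[x_L]\|\le r\Big\}\,.
\end{align*}
We say that a statement holds \emph{eventually} if there are $r>0$ and $L_0$ such that it holds for all $L\geq L_0$ and all solutions starting in $\cB_L(r)$. Arguing by contradiction, it suffices to verify such a statement for large $k$ along every sequence as in Theorem \ref{Thm:Limit}. In particular, there is $M$ such that eventually $\|E(t)\|\le M$ on $[0,2LT_p]$.

Let $\cS(t,s)$ be the solution operator of \eqref{Lin}+\eqref{LinCurrent}. To factor out the time shift we study its action on areas, as is done for ODEs in \cite{Mul90}. We set
\begin{align*}
|z\wedge w|=\sup\big\{|f(z)\,h(w)-f(w)\,h(z)|\;:\;f,h\in(C^1)^*\,,\;\|f\|,\|h\|\le1\big\}
\end{align*}
and denote by $\Lambda(\cS)$ the smallest constant with $|\cS z\wedge\cS w|\le\Lambda(\cS)\,|z\wedge w|$. This quantity is submultiplicative. By Auerbach's lemma, each plane has a basis of unit vectors with $|z\wedge w|\geq1$. Expanding the product for such a basis we obtain
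\begin{align}\label{Area}
\Lambda(\cS)\le2\,\|\cS\|^2\qquad\text{and}\qquad\Lambda(\cS)\le2\,\omega\,\big(2\,\|\cS\|+\omega\big)\,,
\end{align}
where the second bound holds if $\cS$ maps the unit ball into the $\omega$-neighborhood of a one-dimensional subspace.

\begin{lemma}\label{Lem:Area}
There is $\gamma>0$ such that eventually $\Lambda(\cS(t,1))\le e^{-2\gamma L}$ for $\frac12LT_p\le t\le\frac32LT_p$.
\end{lemma}

\begin{proof}
\step{Bounded time windows} Let $T_0\in[0,\frac32T_p]$ be a time without event and $\tau\geq2$ an integer. Consider a sequence as in Theorem \ref{Thm:Limit}, times $t_k\geq1$ with $t_k/L\to T_0$, and linearized solutions with $\|z^k(t_k)\|\le1$. By Lemma \ref{Lem:Parabolic} they are bounded on $[t_k,t_k+\tau]$, and by \eqref{Conv} we have $\beta\to0$ there. Thus \eqref{MeanZ} gives
\begin{align*}
|g^k(t_k+s)|\le Ce^{-\nu s}+o(1)\qquad\text{for } 0\le s\le\tau\,,
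\end{align*}
where $C$ does not depend on $\tau$. All local limits of $E^k$ are profiles for the current $J_\infty(T_0)$, so Lemma \ref{Lem:Rigid}(b) applies to all local limits of $z^k$, up to a constant factor. It follows that $|z^k|\le C+o(1)$ on the window. By Lemma \ref{Lem:Parabolic}(b), the $C^2$ norm of $z^k(t_k+\tau)$ is then at most $C_0+o(1)$, where $C_0$ depends only on $T_0$.

Suppose now that there is only one front at $T_0$. The local limit at this front provides a multiple of $\Phi_\pm'(\cdot-\xi_1(t_k+\tau))$, and all other local limits are $O(e^{-\nu\tau})$ at the end of the window. The distance of $z^k(t_k+\tau)$ from that multiple is thus at most $\omega(\tau)+o(1)$, where $\omega(\tau)\to0$ as $\tau\to\infty$. This holds first in $|\cdot|_\infty$ and then, by interpolation and with another $\omega$, in $\|\cdot\|$.

\step{Local rates} Given $\varepsilon>0$, we choose $\tau$ with $2C_0^2<e^{\varepsilon\tau}$. By \eqref{Area} there is a neighborhood of $T_0$ such that eventually
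\begin{align}\label{Rate}
\Lambda\big(\cS(t+\tau,t)\big)\le e^{\varepsilon\tau}
\end{align}
whenever $t\geq1$ and $t/L$ lies in it. Otherwise we would obtain a sequence that contradicts the first step. In the same way, the second bound in \eqref{Area} provides $\tau_*$ and an interval $W\subset(0,\frac12T_p)$ in the initial stage such that eventually $\Lambda(\cS(t+\tau_*,t))\le e^{-1}$ for $t/L\in W$. Neither $\tau_*$ nor $W$ depends on $\varepsilon$. Finally, Lemma \ref{Lem:Parabolic} gives $\Lambda(\cS(t+s,t))\le e^{C_1}$ for all $t$ and $s\le1$.

\step{Summation} We enclose the events in open intervals of total length $\varepsilon$ and cover the rest of $[0,\frac32T_p]$ by finitely many neighborhoods on which \eqref{Rate} holds. Submultiplicativity yields
\begin{align*}
\ln\Lambda\big(\cS(t,1)\big)\le L\,\Big(-\frac{|W|}{\tau_*}+\tfrac32\,T_p\,\varepsilon+C_1\,\varepsilon\Big)+O(1)\,,
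\end{align*}
and the claim follows for small $\varepsilon$.
\end{proof}

\subsection{Existence and stability of Gunn oscillations}

\begin{theorem}\label{Thm:Main}
For each cycle of the limit model there are $r,\gamma,L_0>0$ such that, for $L\geq L_0$, the return map after one cycle maps $\cB_L(r)$ into itself and has Lipschitz constant at most $e^{-\gamma L}$. Its unique fixed point defines a smooth, non-constant, time-periodic solution $(E_L,J_L)$ of \eqref{PDE}$+$\eqref{BC}. This solution is orbitally exponentially stable, with asymptotic phase, among $C^1$ data with mean $\phi$. Its period is $LT_p+o(L)$, the fields satisfy \eqref{Conv}, and $J_L(LT)\to J_\infty(T)$ locally uniformly as $L\to\infty$.
\end{theorem}

\begin{proof}
\step{Return map} Choose $\theta<T_p/2$ such that $[T_p-\theta,T_p+\theta]$ contains no event. For $t/L$ in this interval, \eqref{Conv} shows that eventually $E(x_L,t)=E_\circ$ is equivalent to $\xi_1(t)=x_L$, and that $\dot\xi_1$ is bounded below by a positive constant. There is hence exactly one such time $t_R$. It lies in the interior of the interval, and $|E_t(x_L,t_R)|$ is bounded below. By the implicit function theorem, $\Pi:E(0)\mapsto E(t_R)$ is continuously differentiable, and
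\begin{align*}
\mathrm{D}\Pi\,z(0)=z(t_R)-\frac{z(x_L,t_R)}{E_t(x_L,t_R)}\,E_t(t_R)\,.
\end{align*}

\step{Contraction} We take the evaluation at $x_L$ as one of the functionals in the definition of the area. Since $E_t$ solves \eqref{Lin}+\eqref{LinCurrent}, Lemmas \ref{Lem:Parabolic} and \ref{Lem:Area} give
\begin{align*}
\|\mathrm{D}\Pi\,z(0)\|\le C\,|z(t_R)\wedge E_t(t_R)|\le Ce^{-2\gamma L}\,|z(1)\wedge E_t(1)|\le Ce^{-2\gamma L}\,\|z(0)\|\,.
\end{align*}
For some fixed $r$ and all large $L$, the map $\Pi$ is therefore Lipschitz on the convex set $\cB_L(r)$ with constant $e^{-\gamma L}$.

\step{Fixed point} The pattern $P[x_L]$ satisfies the two linear conditions in $\cB_L(r)$ up to errors $O(1/L)$. A small correction thus yields $F_L\in\cB_L(r)$ with $\|F_L-P[x_L]\|\to0$, and Theorem \ref{Thm:Limit} gives $\|\Pi(F_L)-P[x_L]\|\to0$. Hence $\Pi$ maps $\cB_L(r)$ into $\cB_L(r_L)$ with $r_L\to0$. Banach's theorem provides the fixed point, and Theorem \ref{Thm:Limit} applies to it and gives the asymptotic statements.

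Any solution that starts close to the periodic orbit meets $\cB_L(r)$, because the orbit crosses the section transversally. Its further returns converge geometrically to the fixed point, and the return times converge geometrically to the period. This is the asserted stability.
\end{proof}

It remains to find cycles. If $\phi$ satisfies \eqref{Bias}, then \eqref{State} assigns to the thresholds the lengths
\begin{align*}
0<\lu=\frac{\phi-E_1(\Ju)}{E_3(\Ju)-E_1(\Ju)}<\ld=\frac{\phi-E_1(\Jd)}{E_3(\Jd)-E_1(\Jd)}<1\,.
\end{align*}

\begin{corollary}\label{Cor:Gunn}
Let $\phi$ satisfy \eqref{Bias} and assume one of the following conditions.
\begin{enumerate}
\item[(i)] $\Jd<J_*<\Ju$.
\item[(ii)] $J_*\le\Jd$ and $\lu\,c_-(\Ju)<\ld\,c_+(\Ju)$.
\item[(iii)] $J_*\geq\Ju$ and $(1-\ld)\,c_+(\Jd)<(1-\lu)\,c_-(\Jd)$.
\end{enumerate}
Then the limit model has the cycle \eqref{Cycle}, so \eqref{PDE}$+$\eqref{BC} has an orbitally exponentially stable periodic solution for all large $L$. In case (i), the range of $J_\infty$ is $[\Jd,\Ju]$.
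\end{corollary}

\begin{proof}
We start stage 2 with the high phase on $[0,\ld]$. Since $\dot\ell=c_--c_+$ has the sign of $\cJ-J_*$, the current stays between $\Jd$ and $J_*$. In cases (i) and (ii) this gives $\ell>\lu$. In case (iii) we have $c_+/c_-\le c_+(\Jd)/c_-(\Jd)$, and the leading front travels at most the distance $1-\ld$. Therefore
\begin{align*}
1-\ell\le(1-\ld)\,\frac{c_+(\Jd)}{c_-(\Jd)}<1-\lu\,.
\end{align*}
In all cases there is neither an emission nor a collision until the leading front has left. In stage 3 the length $\ell$ decreases to $\lu$, where an emission occurs.

In stage 4 the current stays between $\Ju$ and $J_*$, which gives $\ell<\ld$ in cases (i) and (iii). In case (ii) the old front travels the distance $\lu$, and we get $\ell\le\lu\,c_-(\Ju)/c_+(\Ju)<\ld$ as before. This stage thus also ends with an exit. In stage 1 the length increases to $\ld$, and we are back at the initial state. All four events are transversal because $c_\pm>0$.
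\end{proof}

The inequality in (ii) holds for all $\phi$ near the lower end of \eqref{Bias}, where $\lu\to0$, and the one in (iii) holds near the upper end, where $\ld\to1$. Every admissible contact therefore produces stable Gunn oscillations on an open interval of biases. Theorem \ref{Thm:Main} also covers the scenarios with three or more fronts described in \cite{BCGR97}, whenever they form a cycle in the sense of \S\ref{sect:Limit}. We do not claim that this is the case for all remaining parameters.

\appendix
\subsection*{List of symbols}
{\scriptsize
\begin{tabular}{lll}
$E$, $J$, $\phi$, $L$ & field, current, bias, sample length & Equation \eqref{PDE}\\
$\alpha_0$, $i_0$, $\alpha_L$, $i_L$ & contact parameters & Equation \eqref{BC}\\
$E_1$, $E_2$, $E_3$, $J_*$ & roots of $v=J$ and equal-area current & Assumption 1\\
$X_i$, $\ell$, $\cJ$ & fronts, length of the high phase, and current in the limit model & Equations \eqref{State} and \eqref{Flow}\\
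$\Phi_\pm$, $c_\pm$ & front profiles and speeds & Lemma \ref{Lem:Fronts}\\
$K_\sigma$, $A_\sigma$, $S$ & cathode layer, anode layer, critical layer & Lemma \ref{Lem:Layers}\\
$\Jd$, $\Ju$ & switching thresholds of the cathode & Equation \eqref{Thresholds}\\
$P[\xi]$ & pattern with front positions $\xi$ & Theorem \ref{Thm:Limit}\\
$z$, $g$ & linearized field and current & Equations \eqref{Lin} and \eqref{LinCurrent}\\
$\cS$, $\Lambda$ & linearized solution operator and its area factor & Equation \eqref{Area}\\
$\cB_L(r)$, $\Pi$ & Poincar\'e section and return map & Theorem \ref{Thm:Main}
\end{tabular}}

\end{document}
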